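\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bs}{\mathbf{S}}
\newcommand{\ks}{\mathbf{K}_\sigma}
\newcommand{\eks}{E_{\ks}}
\newcommand{\fami}{\mathfrak{F}}
\newcommand{\row}{\mathbf{R}}
\newcommand{\col}{\mathbf{C}}
\newcommand{\bfy}{\mathbf{Y}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Subspaces of Hilbertian operator spaces]
{Subspaces of some Hilbertian operator spaces:
a short proof of $\ks$-completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oikhberg and Rosendal found a continuum of operator spaces, isometric to
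$\ell_2$, for which complete isomorphism and complete biembeddability of
subspaces have exactly the complexity of the complete $\ks$ equivalence
relation. We give a short proof, valid for their whole family. It uses no
operator space theory beyond the definitions.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{intro}

Borel reducibility measures how hard it is to classify the subspaces of a
given space. Isomorphism of separable Banach spaces is a complete analytic
equivalence relation \cite{FLR}, and so is complete isomorphism of separable
operator spaces \cite{ACK}. For subspaces of $c_0$ or of $\ell_p$
($1\leq p<2$), Ferenczi and Galego \cite{FG} showed that isomorphism is at
least as complex as any $\ks$ equivalence relation. Oikhberg and Rosendal
\cite{OR} then found operator spaces for which such a lower bound is exact.

Their spaces are graphs. For a contraction $A\in B(\ell_2)$, let
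\[
X(A)=\{x\oplus Ax : x\in\ell_2\}\subset\row\oplus_\infty\col ,
\]
where $\row$ and $\col$ are the row and column spaces. The family $\fami$
consists of those $X(A)$ for which $A$ is compact but not Hilbert-Schmidt.
We write $\bs(X)$ for the set of closed infinite dimensional subspaces of
$X$. Its Effros-Borel structure is generated by the sets
$\{Y : Y\cap U\neq\emptyset\}$, with $U\subset X$ open. Our aim is a simpler
proof of the following result, \cite[Theorem 1.1]{OR}.

\begin{theorem}[Oikhberg--Rosendal]\label{main}
Every $X\in\fami$ has these two properties.
\begin{enumerate}
\item As a Banach space, $X$ is isometric to $\ell_2$.
\item On $\bs(X)$, both complete isomorphism and complete biembeddability
are Borel bireducible with the complete $\ks$ equivalence relation.
\end{enumerate}
Moreover, $\fami$ has continuum many members, no two of which are completely
isomorphic.
\end{theorem}

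As in \cite{OR}, we use the standard model of the complete $\ks$ relation:
on $\Xi=\prod_{k\geq1}\{0,\ldots,k-1\}$, put $b\,\eks\,c$ if
$\sup_k|b_k-c_k|<\infty$. By \cite{Ro}, $\eks$ is $\ks$ (a countable union of
compact sets), and every $\ks$ equivalence relation on a Polish space is
Borel reducible to it. Apart from this, we need only the spectral theorem for
compact operators and the Courant-Fischer formula.

The invariant we use, the singular values of $A|_Y$ up to a constant factor
and a square summable error, comes from \cite{OR}. So do the ideas of
absorbing a kernel into a sparse set of eigenvectors, and of prescribing
singular values by plane rotations. Coding $\Xi$ on long blocks appears in
both \cite{FG} and \cite{OR}. The simplification comes from four changes.

\begin{itemize}
\item
We compare sequences through the single quantity $\sum_i(v_i-Kw_i)_+$, rather
than through exceptional sets of indices. This quantity bounds the relevant
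c.b.~norm directly. It is also lower semicontinuous, so the relation is
visibly $\ks$, without the discretization and the tree argument of
\cite[Section 6]{OR}.
\item
The same quantity is bounded by the trace of the positive part of one
Hermitian matrix. This is the splitting device from Li and Mathias's proof
of Lidskii's inequalities \cite{LM}. It takes a few lines, given below, and
replaces Wielandt's minimax theorem, on which \cite[Lemma 4.7]{OR} rests.
\item
Kernels are handled by renumbering a basis. This removes the need for
\cite[Section 3]{OR}, with its formula for c.b.~norms, its diagonalization
modulo Hilbert-Schmidt operators, and its direct sum decompositions.
\item
One explicit formula reduces $\eks$ to subspaces of $X(A)$ itself. We do not
enlarge $X(A)$, and we need neither a description of the range of the
invariant nor a sufficient condition for embeddability.
\end{itemize}

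Section~\ref{prelim} fixes notation. Subspaces are classified in
Section~\ref{sequences}, the two Borel maps are constructed in
Section~\ref{borel}, and Theorem~\ref{main} is deduced in
Section~\ref{proof}.

\section{The spaces $X(A)$: definitions and notation}\label{prelim}

See \cite{Pi} for background on operator spaces. A map $u:Y\to Z$ is
\emph{completely bounded} (c.b.) if
$\|u\|_{cb}=\sup_n\|I_{M_n}\otimes u : M_n(Y)\to M_n(Z)\|$ is finite. It is a
\emph{complete isomorphism} if it also has a c.b.~inverse, and then we write
$Y\simeq Z$. We say that $Y$ \emph{completely embeds} into $Z$ if it is
completely isomorphic to a subspace of $Z$. \emph{Complete biembeddability}
means that this holds in both directions.

For $x\in\ell_2$, let $r(x)$ and $c(x)$ denote $x$ written as a row and as a
column, so that $r(x)r(y)^*=c(y)^*c(x)=\langle x,y\rangle$. We identify
$x\oplus Ax$ with $x$. Then $X(A)$ is $\ell_2$, equipped with the matricial
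norms
\begin{equation}\label{norm}
\Big\|\sum_i a_i\otimes x_i\Big\|=
\max\Big\{\Big\|\sum_i a_i\otimes r(x_i)\Big\|,\
\Big\|\sum_i a_i\otimes c(Ax_i)\Big\|\Big\}
\end{equation}
(the sums are finite, and $a_i\in M_n$). Since $\|A\|\leq1$, for $n=1$ this is
the usual norm of $\ell_2$.

For a positive compact operator $T$ on a Hilbert space $H$, and an integer
$1\leq i\leq\dim H$, set
\begin{equation}\label{CF}
\lambda_i(T)=\max_{\dim F=i}\ \min_{x\in F,\ \|x\|=1}\langle Tx,x\rangle .
\end{equation}
By the spectral theorem and the Courant-Fischer formula, $\lambda_i(T)$ is the
$i$-th largest eigenvalue of $T$, counting multiplicities. There is an
orthonormal family $(e_i)$ with $Te_i=\lambda_i(T)e_i$, and $T$ vanishes on its
orthogonal complement. By \eqref{CF}, $S\leq T$ implies
$\lambda_i(S)\leq\lambda_i(T)$.

From now on, $A$ is a compact contraction and $X=X(A)$. For $Y\in\bs(X)$, put
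\[
T_Y=(A|_Y)^*(A|_Y)\in B(Y),\qquad \lambda_i(Y)=\lambda_i(T_Y).
\]
The sequence $\lambda(Y)=(\lambda_i(Y))_{i\in\N}$ lies in $[0,1]^\N$, is
non-increasing, and tends to $0$.

Call an orthonormal basis $(y_i)_{i\in\N}$ of $Y$ \emph{diagonal} if the vectors
$Ay_i$ are pairwise orthogonal, and call $v_i=\|Ay_i\|^2$ its \emph{weights}.
Equivalently, $T_Yy_i=v_iy_i$. In particular, $v=\lambda(Y)$ whenever $v$ is
non-increasing. For a diagonal basis, the $C^*$-identity turns \eqref{norm}
into
\begin{equation}\label{diagnorm}
\Big\|\sum_i a_i\otimes y_i\Big\|^2=
\max\Big\{\Big\|\sum_i a_ia_i^*\Big\|,\
\Big\|\sum_i v_i\,a_i^*a_i\Big\|\Big\}.
\end{equation}

\section{Classification of subspaces by eigenvalues}\label{sequences}

For $v,w\in[0,1]^\N$, write $v\prec w$ if $v\leq Kw+s$ coordinatewise, for some
$K>0$ and some $s\in\ell_1$. This relation is reflexive and transitive. Hence
the relation $v\sim w$, defined by $v\prec w\prec v$, is an equivalence
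relation. With $t_+=\max\{t,0\}$, set
\[
\Delta_K(v,w)=\sum_i(v_i-Kw_i)_+ .
\]
Then $v\prec w$ iff $\Delta_K(v,w)<\infty$ for some $K$. As $\Delta_K$ is
non-increasing in $K$,
\begin{equation}\label{sim}
v\sim w\iff \exists K\in\N:\quad
\Delta_K(v,w)\leq K\ \text{ and }\ \Delta_K(w,v)\leq K .
\end{equation}
This section proves the following form of the classification in
\cite[Section 4]{OR}.

\begin{theorem}\label{classify}
For $Y,Z\in\bs(X)$, the following are equivalent:
\begin{enumerate}
\item $Y\simeq Z$;
\item $Y$ and $Z$ are completely biembeddable;
\item $\lambda(Y)\sim\lambda(Z)$.
\end{enumerate}
\end{theorem}

Clearly (1) implies (2). The two lemmas below give (2) $\Rightarrow$ (3) and
(3) $\Rightarrow$ (1).

\begin{lemma}\label{necessary}
If $Y$ completely embeds into $Z$, then $\lambda(Y)\prec\lambda(Z)$.
\end{lemma}

\begin{proof}
Scale the embedding $u:Y\to Z$ so that $\|u\|\leq1$, and let
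$K=\|u^{-1}\|_{cb}^2$, the inverse being defined on $u(Y)$. Given orthonormal
$x_1,\ldots,x_m\in Y$, apply \eqref{norm} to $\sum_jE_{j1}\otimes x_j$ and to
$\sum_jE_{j1}\otimes ux_j$, where the $E_{j1}$ are matrix units. The matrix with
rows $ux_j$ has norm at most $\|u\|\leq1$, so
\begin{equation}\label{test}
\sum_j\|Ax_j\|^2\leq K\Big\|\sum_jE_{j1}\otimes ux_j\Big\|^2
\leq K+K\sum_j\|Aux_j\|^2 .
\end{equation}

Fix $n$, and let $H\subset Y$ be spanned by orthonormal eigenvectors of $T_Y$ for
$\lambda_1(Y),\ldots,\lambda_n(Y)$. Define positive operators $P$ and $Q$ on $H$
by
\[
\langle Px,x\rangle=\|Ax\|^2,\qquad \langle Qx,x\rangle=K\|Aux\|^2 .
\]
For $i\leq n$ we have $\lambda_i(P)=\lambda_i(Y)$. Also
$\lambda_i(Q)\leq K\lambda_i(Z)$ by \eqref{CF}, since $u$ is an injective
contraction.

Let $D$ be the positive part of $P-Q$. Taking for $(x_j)$ the eigenvectors of
$P-Q$ with positive eigenvalues, we get $\tr D\leq K$ from \eqref{test}. The
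operator $Q+D$ dominates both $P$ and $Q$, so
$\lambda_i(Q+D)\geq\max\{\lambda_i(P),\lambda_i(Q)\}$. Therefore
\begin{align*}
\sum_{i=1}^n\big(\lambda_i(Y)-K\lambda_i(Z)\big)_+
&\leq\sum_{i=1}^n\big(\lambda_i(P)-\lambda_i(Q)\big)_+\\
&\leq\sum_{i=1}^n\big(\lambda_i(Q+D)-\lambda_i(Q)\big)=\tr D\leq K .
\end{align*}
Now let $n\to\infty$.
\end{proof}

\begin{lemma}\label{sufficient}
If $\lambda(Y)\sim\lambda(Z)$, then $Y\simeq Z$.
\end{lemma}

\begin{proof}
Take an orthonormal sequence $(e_i)$ in $Y$ with $T_Ye_i=\lambda_i(Y)e_i$, and
complete it to an orthonormal basis by a countable, possibly empty, set
$B\subset\ker T_Y$. Pick an infinite $J\subset\N$ with
$\sum_{i\in J}\lambda_i(Y)<\infty$. Put $y_i=e_i$ for $i\notin J$, and let
$(y_i)_{i\in J}$ enumerate $\{e_i:i\in J\}\cup B$. Then $(y_i)$ is a diagonal
basis of $Y$. Its weights $v$ agree with $\lambda(Y)$ off $J$, and both
sequences are summable on $J$. Hence $v\sim\lambda(Y)$. Likewise, $Z$ has a
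diagonal basis $(z_i)$ with weights $w\sim\lambda(Z)$.

Thus $v\sim w$. Choose $K$ as in \eqref{sim}. For any finite sequence of
matrices $(a_i)$ we have $\max_i\|a_i\|^2\leq\|\sum_ia_ia_i^*\|$, so
\eqref{diagnorm} gives
\begin{align*}
\Big\|\sum_iw_i\,a_i^*a_i\Big\|
&\leq K\Big\|\sum_iv_i\,a_i^*a_i\Big\|+\Delta_K(w,v)\max_i\|a_i\|^2\\
&\leq 2K\Big\|\sum_ia_i\otimes y_i\Big\|^2 .
\end{align*}
The first term of the maximum in \eqref{diagnorm} does not involve the weights.
Hence the unitary map $y_i\mapsto z_i$ has c.b.~norm at most $\sqrt{2K}$. By
symmetry, so does its inverse.
\end{proof}

\section{Two Borel reductions}\label{borel}

We now compare the invariant $\lambda$ with $\eks$, beginning with the upper
bound.

\begin{proposition}\label{upper}
The relation $\sim$ on $[0,1]^\N$ is $\ks$, and the map
$\lambda:\bs(X)\to[0,1]^\N$ is Borel.
\end{proposition}

\begin{proof}
The function $\Delta_K$ is the supremum of its continuous partial sums. So, for
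each $K$, the inequalities in \eqref{sim} define a closed subset of the compact
space $[0,1]^\N\times[0,1]^\N$.

By \eqref{CF}, $\lambda_i(Y)>t$ iff there are $x_1,\ldots,x_i\in Y$ for which the
matrix $\big[\langle Ax_p,Ax_q\rangle-t\langle x_p,x_q\rangle\big]_{p,q\leq i}$
is positive definite (such vectors are necessarily independent). This condition
defines an open subset of $X^i$, which is a countable union of open boxes
$U_1\times\cdots\times U_i$. Finally, $Y^i$ meets such a box iff $Y$ meets every
$U_p$, and this is a Borel condition on $Y$.
\end{proof}

\begin{proposition}\label{lower}
If $A$ is not Hilbert-Schmidt, there is a Borel map $\bfy:\Xi\to\bs(X)$ such that
$\lambda(\bfy(b))\sim\lambda(\bfy(c))$ iff $b\,\eks\,c$. Moreover, each $\bfy(b)$
is completely isometric to a member of $\fami$.
\end{proposition}

\begin{proof}
Let $(e_i)$ be orthonormal eigenvectors of $A^*A$ for the eigenvalues
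$\mu_i=\lambda_i(X)$. These are positive, non-increasing and not summable, so
$\sum_i\mu_{2i}=\infty$. Split $\N$ into consecutive finite intervals
$I_1,I_2,\ldots$ with $\sum_{i\in I_k}\mu_{2i}\geq2^{k^2+k}$. For $b\in\Xi$, put
\[
w_i(b)=2^{-k^2-b_k}\mu_{2i}\qquad(i\in I_k).
\]
Since $0\leq b_k<k$, the sequence $w(b)$ is non-increasing, and
$\sum_{i\in I_k}w_i(b)\geq1$ for every $k$. Furthermore,
\[
\Delta_K\big(w(b),w(c)\big)=
\sum_k\big(1-K2^{b_k-c_k}\big)_+\sum_{i\in I_k}w_i(b).
\]
If $\sup_k(c_k-b_k)<\infty$, this vanishes for large $K$. Otherwise, for every
$K$, infinitely many terms of the outer sum exceed $1/2$. Hence $w(b)\sim w(c)$
iff $b\,\eks\,c$.

Next we realize $w(b)$ by a subspace. As $\mu_j\to0$, we can choose distinct odd
integers $j(i)$, independent of $b$, with $\mu_{j(i)}\leq2^{-k^2-k}\mu_{2i}$ for
$i\in I_k$. Then $w_i(b)=t_i\mu_{2i}+(1-t_i)\mu_{j(i)}$ for a unique
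$t_i=t_i(b)\in(0,1)$. Let $\bfy(b)$ be the closed span of the vectors
\[
y_i(b)=\sqrt{t_i}\,e_{2i}+\sqrt{1-t_i}\,e_{j(i)}\qquad(i\in\N).
\]
The pairs $\{2i,j(i)\}$ are disjoint, so these vectors form a diagonal basis
with weights $w(b)$. Thus $\lambda(\bfy(b))=w(b)$. By \eqref{diagnorm}, $\bfy(b)$
is completely isometric to $X\big(\diag(w_i(b)^{1/2})\big)$. This space belongs
to $\fami$, since $w(b)\in c_0\setminus\ell_1$.

Finally, $\bfy(b)$ meets an open set $U$ iff some finite linear combination of
the $y_i(b)$ lies in $U$. Each $y_i(b)$ depends on a single coordinate of $b$.
Hence $\{b:\bfy(b)\cap U\neq\emptyset\}$ is open, and $\bfy$ is Borel.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $X\in\fami$. Part (1) was noted after \eqref{norm}. By
Theorem~\ref{classify}, complete isomorphism and complete biembeddability
coincide on $\bs(X)$, and $\lambda$ reduces them to $\sim$. By
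Proposition~\ref{upper}, this is a Borel reduction to a $\ks$ equivalence
relation, so both are Borel reducible to $\eks$. Conversely, by
Theorem~\ref{classify} and Proposition~\ref{lower}, $\bfy$ is a Borel reduction
of $\eks$ to both. This proves (2).

For $t\in[0,1)$, let $b^t=(\lfloor tk\rfloor)_{k\geq1}\in\Xi$. These sequences are
pairwise $\eks$-inequivalent. Hence no two of the spaces $\bfy(b^t)$ are
completely isomorphic, and by Proposition~\ref{lower} each is completely
isometric to a member of $\fami$. \qed

\end{document}
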